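\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\TT}{\mathit{TT}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\rightsquigarrow}

\title{The Directed Ramsey Number $R(7)$ Is at Most 46}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The directed Ramsey number $R(k)$ is the least $n$ such that every tournament on $n$ vertices contains $\TT_k$, the transitive tournament on $k$ vertices. Neiman, Mackey and Heule proved that $34\le R(7)\le 47$. We prove that $R(7)\le 46$. Starting from their computer-assisted catalog, we describe explicitly all $\TT_6$-free tournaments on at least 23 vertices. We then show that these cannot fit together as the neighborhoods of a $\TT_7$-free tournament on 46 vertices. Every new step can be checked by hand.

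\section{Introduction and Basic Definitions}

In a \emph{tournament}, each pair of vertices is joined by exactly one directed edge. We write $u\to v$, and say that $u$ \emph{beats} $v$, if the edge goes from $u$ to $v$. The outneighborhood and inneighborhood of $v$ are $N^+(v)$ and $N^-(v)$. We identify a set of vertices with the subtournament it induces. The \emph{reverse} of a tournament is obtained by reversing every edge.

A tournament is \emph{transitive} if its vertices can be listed so that each beats all later ones. The transitive tournament on $k$ vertices is $\TT_k$. As in \cite{NMH}, an edge $u\to v$ determines the \emph{blocks}
\[
A(u,v)=N^+(u)\cap N^+(v),\quad B(u,v)=N^+(u)\cap N^-(v),\quad C(u,v)=N^-(u)\cap N^-(v).
\]
In a $\TT_k$-free tournament, neighborhoods are $\TT_{k-1}$-free and blocks are $\TT_{k-2}$-free.

A tournament is \emph{regular} if all outdegrees are equal. A regular tournament on $n$ vertices is \emph{doubly regular} if every block $A(u,v)$ has $(n-3)/4$ vertices. Then the blocks $B$ and $C$ have that size too, and all neighborhoods are regular. If $S$ is the skew-symmetric $\pm1$ adjacency matrix and $\mathbf J$ is the all-ones matrix, double regularity is equivalent to $SS^{\mathsf T}=n\mathbf I-\mathbf J$.

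For a prime power $r\equiv3\pmod 4$, let $Q$ be the set of nonzero squares in $\mathbb F_r$. The \emph{Paley tournament} $P_r$ has $y\to z$ when $z-y\in Q$. It is doubly regular, edge-transitive, and isomorphic to its reverse.

\section{Background}

The numbers $R(k)$ go back to Erd\H{o}s and Moser \cite{EM}. The known values and bounds for $k\le7$ are:
\begin{itemize}
\item $R(2)=2$, $R(3)=4$ and $R(4)=8$;
\item $R(5)=14$ \cite{RP} and $R(6)=28$ \cite{SF94};
\item $34\le R(7)\le47$ \cite{NMH}.
\end{itemize}
Earlier upper bounds on $R(7)$ were 54, by S\'anchez-Flores \cite{SF98}, and 53, by Lidick\'y and Pfender \cite{LP}. We know of no improvement since the bound of Neiman, Mackey and Heule \cite{NMH}. Our result is the following.

\begin{theorem}\label{main}
Every tournament on 46 vertices contains $\TT_7$. Hence $34\le R(7)\le 46$.
\end{theorem}

Besides the values above, we use three published facts. Let $\ST_{27}=P_{27}$. Let $\ST_{13}$ be the tournament on $\Z_{13}$ with $i\to j$ when $j-i\in\{1,2,3,5,6,9\}$, and let $\ST_{12}$ be $\ST_{13}$ with a vertex deleted.

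\begin{fact}[\cite{RP,SF98}]\label{f1}
The only $\TT_5$-free tournaments on at least 12 vertices are $\ST_{12}$ and $\ST_{13}$.
\end{fact}

\begin{fact}[\cite{SF94,SF98} and {\cite[Sections 3 and 4]{NMH}}]\label{f2}
$P_{23}$ and $\ST_{27}$ are $\TT_6$-free. Apart from the subtournaments of $\ST_{27}$, there are exactly three $\TT_6$-free tournaments on at least 23 vertices. All three are doubly regular and have 23 vertices.
\end{fact}

\begin{fact}[{\cite[Section 5.2]{NMH}}]\label{f3}
In a $\TT_7$-free tournament, a vertex of indegree 25 has outdegree at most 19, and a vertex of indegree at least 26 has outdegree at most 14.
\end{fact}

Facts \ref{f2} and \ref{f3} are computer-assisted. We need no further computation, and we do not use the SAT runs of \cite{NMH} for indegree 23.

In a $\TT_7$-free tournament on 46 vertices, every vertex has a neighborhood covered by Fact \ref{f2}. We glue such neighborhoods along their common blocks. Gluing of this kind is standard in computer searches for Ramsey graphs \cite{AM}, but here the neighborhoods are rigid enough to do it by hand. It produces an edge $z\to x$ whose ends treat most other vertices in opposite ways, and this makes $B(z,x)$ too large.

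\subsection{Switching}

For a vertex $w$ of a tournament $H$, let $H^w$ be obtained by reversing every edge that lies neither inside $N^+(w)$ nor inside $N^-(w)$. This is a form of the switching studied in \cite{BC}. Since $-1/z+1/y=(z-y)/yz$, the map that fixes $0$ and sends $y\mapsto-1/y$ is an isomorphism
\begin{equation}\label{switch}
(P_r)^0\cong P_r .
\end{equation}

We use the following coordinates on $P_r$. Let $g$ generate $Q$, and take indices modulo $(r-1)/2$. Put $a_i=g^{-i}$ and $b_j=-g^{-j}$, so that $b_j\to0\to a_i$. Let $L=\{j:g^j-1\in Q\}$ and $K=\{j:g^j+1\in Q\}$. Then $K=-K$, and
\begin{equation}\label{coords}
b_i\to b_j\iff j-i\in L,\qquad a_i\to a_j\iff i-j\in L,\qquad b_j\to a_i\iff j-i\in K.
\end{equation}
We write $K_i=K\cap(i+K)$.

\section{Identifying the $\TT_6$-Free Tournaments on 23 Vertices}

\subsection{Overview}

We identify the three tournaments of Fact \ref{f2}. One is $P_{23}$. The other two come from $P_{11}$ by the classical doubling of skew Hadamard matrices; see \cite{RB}.

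Let $Q=\{1,3,4,5,9\}\subset\Z_{11}$. The tournaments $\Delta_+$ and $\Delta_-$ have a vertex $v$, and an \emph{unprimed} vertex $y$ and a \emph{primed} vertex $y'$ for each \emph{label} $y\in\Z_{11}$. If $z-y\in Q$, then
\[
y\to z,\qquad y\to z',\qquad y'\to z,\qquad z'\to y'.
\]
In $\Delta_+$ we have $v\to y\to y'\to v$, and in $\Delta_-$ we have $v\to y'\to y\to v$. Translations of the labels are automorphisms. Negating the labels shows that $\Delta_-$ is the reverse of $\Delta_+$. The map
\[
0\mapsto0,\qquad v\leftrightarrow0',\qquad y\mapsto-1/y,\qquad y'\mapsto(-1/y)'\qquad(y\ne0)
\]
is an isomorphism
\begin{equation}\label{switchD}
(\Delta_\varepsilon)^0\cong\Delta_\varepsilon\qquad(\varepsilon=\pm).
\end{equation}

\subsection{Neighborhoods}\label{nbhd}

Call a vertex of a tournament \emph{central} if its outneighborhood is regular.

For $P_{23}$ take $g=2$. Then $L=\{1,2,5,7,8\}$ and $K=\{0,1,3,8,10\}$. Every neighborhood is isomorphic to the tournament $G$ on $\Z_{11}$ with $i\to j$ when $j-i\in L$. Inside $L$ we have $5\to1,2,7$, while $2$ beats only $7$, and $1,7,8$ have outdegree 2. So $G$ has no central vertex. Also an automorphism of $G$ that fixes $0$ fixes $5,2,7$ and hence $1$, so every automorphism of $G$ is a translation.

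For $\Delta_\pm$, put $q_i=4^i$ and $n_i=-4^i$ for $i\in\Z_5$. In $P_{11}$ we have $q_i\to q_{i+1},q_{i+2}$ and $n_i\to n_{i-1},n_{i-2}$, and $n_j\to q_i$ exactly when $j=i\pm1$. Let $F$ be the tournament on the vertices $o,s_i,t_i$ $(i\in\Z_5)$ in which
\[
s_i\to o,\,s_{i+1},\,s_{i+2},\,t_{i-1},\,t_{i-2},\qquad o\to t_i,\qquad t_i\to t_{i-1},\,t_{i-2},\,s_i,\,s_{i-1},\,s_{i-2}.
\]
Here $s_1$ has outdegree 3 in $N^+(s_0)$, and $t_4$ has outdegree 3 in $N^+(t_0)$. So $o$ is the only central vertex. It follows that the automorphisms of $F$ are the five shifts of the indices.

In both $\Delta_+$ and $\Delta_-$, the inneighborhood of $0$ is $F$. In $\Delta_+$ take $o=v$, $s_i=n_i'$, $t_i=n_i$. In $\Delta_-$ take $o=0'$, $s_i=n_{-i}$, $t_i=n'_{2-i}$. Table \ref{tabF} names and describes the outneighbors of $0$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
 & vertex & inneighbors in $F$ & outneighbors in $N^+(0)$\\ \hline
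$\Delta_+$ & $\tau=0'$ & all $t_j$ & all $\alpha_j$\\
 & $\alpha_i=q_i$ & $o,\,s_{i\pm1},\,t_{i\pm1}$ & $\alpha_{i+1},\alpha_{i+2},\beta_i,\beta_{i+1},\beta_{i+2}$\\
 & $\beta_i=q_i'$ & $s_i,\,s_{i\pm2},\,t_{i\pm1}$ & $\tau,\alpha_{i+1},\alpha_{i+2},\beta_{i-1},\beta_{i-2}$\\ \hline
$\Delta_-$ & $\tau=v$ & all $s_j$ & all $\beta_j$\\
 & $\alpha_i=q_{-i}$ & $o,\,s_{i\pm1},\,t_{i+1},\,t_{i+3}$ & $\tau,\alpha_{i-1},\alpha_{i-2},\beta_{i-1},\beta_{i-2}$\\
 & $\beta_i=q_{-i}'$ & $s_{i\pm1},\,t_i,\,t_{i+2},\,t_{i+4}$ & $\alpha_i,\alpha_{i-1},\alpha_{i-2},\beta_{i+1},\beta_{i+2}$
\end{tabular}
\caption{The outneighbors of $0$ in $\Delta_+$ and $\Delta_-$.}\label{tabF}
\end{table}

By \eqref{switchD}, $N^+(0)\cong F$ as well. We have $N^+(v)\cong P_{11}$, in which every vertex is central. In $N^+(0')$, the vertex $q_0$ has the regular outneighborhood $\{q_1,q_2,n_0',n_2',n_3'\}$, so all five $q_i$ are central. Therefore:
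\begin{quote}
\emph{No outneighborhood in $\Delta_\pm$ is isomorphic to $G$, and those isomorphic to $F$ are exactly the outneighborhoods of the unprimed vertices.}
\end{quote}
In particular $\Delta_\pm\not\cong P_{23}$. An isomorphism $\Delta_+\to\Delta_-$ could be taken to fix $0$, and would then act on $F$ by a shift. Table \ref{tabF} rules this out, so $\Delta_+\not\cong\Delta_-$.

\subsection{Completing the Catalog}

\begin{lemma}\label{catalog}
The three doubly regular tournaments of Fact \ref{f2} are $P_{23}$, $\Delta_+$ and $\Delta_-$.
\end{lemma}

\begin{proof}
Any two vertices of $\ST_{13}$ have two or three common outneighbors. Hence
\begin{equation}\label{noreg}
\text{$\ST_{13}$ has no regular subtournament on 11 vertices.}
\end{equation}
All neighborhoods in $\ST_{27}$ are copies of $\ST_{13}$, so none of our three tournaments lies in $\ST_{27}$. It remains to show that $\Delta_+$ is $\TT_6$-free. Suppose it contains a $\TT_6$, listed in transitive order. Every block of $P_{11}$ has two vertices, so $P_{11}$ is $\TT_5$-free.

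If $v$ is in the list, the primed vertices precede it and the unprimed ones follow it. Their labels are then distinct and form a $\TT_5$ in $P_{11}$. So $v$ is not in the list, and there are two, three or four unprimed vertices.

At most one label is repeated, since $y\to z$ gives the cycle $y'\to z\to z'\to y'$. If $y$ is repeated, every other primed vertex lies between $y$ and $y'$, and no unprimed vertex does. Call a primed vertex \emph{new} if its label is not repeated.

With four unprimed vertices, a new vertex gives a $\TT_5$ in $P_{11}$.

With three unprimed vertices $y_1\to y_2\to y_3$, the sizes of $C(y_2,y_3)$ and $A(y_1,y_2)$ allow at most one new vertex on each side of $y_2$. So some label $y$ is repeated and there is a new vertex on each side. Then $y_2$ lies between $y$ and $y'$, which is impossible.

With two unprimed vertices $y_1\to y_2$, a repeated label would put three new labels in one block of this edge. So the six labels are distinct. By edge-transitivity we may assume that the primed labels form the transitive set $(0,1,4,5)$. They occur in the list in reverse order, so each $y_i$ beats exactly an initial segment of $(0,1,4,5)$. But the labels $2,3,6,7,8,9,10$ beat, respectively,
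\[
\{0,5\},\ \{1,4\},\ \{0,4\},\ \{0,1,5\},\ \{0,1\},\ \{1\},\ \{0,4\},
\]
and only one of these is an initial segment.
\end{proof}

\section{Subtournaments of $\ST_{27}$}

\subsection{Overview}

This section proves two finite lemmas that control gluing inside $\ST_{27}$. In $\mathbb F_{27}$ take $g^3=g+1$. Then $g$ has order 13, $g-1=g^9$ and $g^2-1=g^{12}$. Both $L$ and $K$ have six elements and are closed under multiplication by 3, so
\[
L=\{1,2,3,5,6,9\},\qquad -L=\{4,7,8,10,11,12\},\qquad K=\{1,3,4,9,10,12\}.
\]
Write $i\bt j$ for $a_i\to a_j$. Table \ref{tabK} lists this relation and the sets $K_i$. For the edge $0\to a_0$, the blocks $A$, $B$ and $C$ are $\{a_i:i\in-L\}$, $\{a_i:i\in L\}$ and $\{b_j:j\in K\}$.

\begin{table}[ht]
\centering
\begin{tabular}{r|l|l||r|l|l}
$i$ & $K_i$ & $\{j:i\bt j\}$ & $i$ & $K_i$ & $\{j:i\bt j\}$\\ \hline
4 & 1,3 & 1,2,3,8,11,12 & 1 & 4,10 & 0,5,8,9,11,12\\
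12 & 3,9 & 3,6,7,9,10,11 & 3 & 4,12 & 0,1,2,7,10,11\\
10 & 1,9 & 1,4,5,7,8,9 & 9 & 10,12 & 0,3,4,6,7,8\\
7 & 3,4,10 & 1,2,4,5,6,11 & 2 & 1,3,12 & 0,1,6,9,10,12\\
8 & 4,9,12 & 2,3,5,6,7,12 & 6 & 3,9,10 & 0,1,3,4,5,10\\
11 & 1,10,12 & 2,5,6,8,9,10 & 5 & 1,4,9 & 0,2,3,4,9,12\\
0 & $K$ & 4,7,8,10,11,12 & & &
\end{tabular}
\caption{The outneighbors $a_i$ of $0$ in $\ST_{27}$.}\label{tabK}
\end{table}

\subsection{Large Subtournaments of $\ST_{13}$ Are Rigid}

\begin{lemma}\label{rigid}
If $X\subseteq\ST_{13}$ and $|X|\ge9$, then every embedding $\varphi:X\to\ST_{13}$ has the form $j\mapsto\lambda j+\mu$ with $\lambda\in\{1,3,9\}$.
\end{lemma}

\begin{proof}
First we show that some vertex has indegree or outdegree at least 5 in $X$. Otherwise $X$ is regular on 9 vertices, and each of its vertices has exactly two inneighbors in the complementary 4-set $M$. Call an edge \emph{light} if its difference is 2, 5 or 6. The ends of a light edge have two common outneighbors, and the ends of any other edge have three. If $M$ has $\ell$ light edges and $t$ transitive triples, counting common outneighbors gives $18-\ell=9+t$. So $(\ell,t)$ is $(5,4)$ or $(6,3)$. In both cases some transitive triple has three light edges. This is impossible, as $\{2,5,6\}$ is sum-free.

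Conjugating by $j\mapsto-j$ and translating if necessary, we may assume that $\varphi(0)=0$ and $|X\cap L|\ge5$. Each of $L\setminus\{1\}$ and $L\setminus\{2\}$ consists of the vertex 3, the cyclic triangle $\{5,6,9\}$ that it beats, and a fifth vertex beating 3 and one vertex of the triangle. So neither has a nontrivial automorphism, and the only isomorphism from the first to the second is $\sigma:(2,3,5,6,9)\mapsto(1,3,6,9,5)$. The vertices $4,7,8,10,11,12$ have the following outneighbors in $L$:
\[
\{5,6,9\},\quad\{3,9\},\quad\{1,9\},\quad\{2,3,6\},\quad\{1,3\},\quad\{1,2,5\}.
\]
These sets remain distinct after deleting 1, and also after deleting 2. So it suffices to make $\varphi$ the identity on $X\cap L$ by multiplications.

Suppose $L\subseteq X$. The vertices of outdegree 2 in $L$ are $2,5,6$, so we can arrange $\varphi(2)=2$. Then $\varphi$ fixes $L$ pointwise. Suppose instead $|X\cap L|=5$. We can arrange that each of $X\cap L$ and its image is $L\setminus\{1\}$ or $L\setminus\{2\}$. Then $\varphi$ acts on $X\cap L$ as the identity or as $\sigma^{\pm1}$. Now $\sigma$ carries only one of the six restricted sets, namely $\{5,6,9\}$, to a restricted set. Since $X$ has at least three vertices in $-L$, the cases $\sigma^{\pm1}$ do not occur.
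\end{proof}

\subsection{Comparing Two Embeddings}

\begin{lemma}\label{compare}
Let $Y\subseteq K$ and $J\subseteq-L$ with $|Y|+|J|\ge8$. Let $f:J\to\Z_{13}$ be injective, preserve $\bt$, and satisfy $K_{f(i)}\cap Y=K_i\cap Y$ for all $i\in J$. Then, after multiplying all indices by $1$, $3$ or $9$, one of the following holds.
\begin{enumerate}
\item[(a)] $f$ is the identity.
\item[(b)] $|Y|+|J|=8$, and $f$ moves exactly one point, as in one of these rows:
\[
\begin{array}{c|c|c}
\text{move}&K\setminus Y&(-L)\setminus J\\ \hline
4\mapsto2&12&8,10,11\\
7\mapsto1&3&4,8,12\\
7\mapsto6&4,9&10,11\\
4\mapsto1&1,3,4,10&\emptyset
\end{array}
\]
\item[(c)] $Y\subseteq\{4,10,12\}$, and those of $7,8,11$ that lie in $J$ go to $1,3,9$, respectively.
\item[(d)] $|Y|=2$ and $f(7)=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything below is read from Table \ref{tabK}. In this proof ``beats'' refers to $\bt$. Call a point of $-L$ \emph{absent} if it is not in $J$. A point $j\in-L$ other than $i,i'$ is a \emph{separator} of the move $i\mapsto i'$ if exactly one of $i,i'$ beats $j$. Every separator of a move made by $f$ is absent or moved. Also, $f$ cannot interchange two points.

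\smallskip\noindent\textbf{Case $|Y|\ge4$.} Here $K_i$ and $K_{f(i)}$ differ in at most two elements, and these lie outside $Y$. The possible moves follow, each with the differing elements and then the separators. The symbol $\leftrightarrow$ stands for a move in either direction.
\[
\begin{array}{lll}
4\mapsto2\ (12;\ 8,10,11)&12\mapsto6\ (10;\ 4,7,11)&10\mapsto5\ (4;\ 7,8,12)\\
7\mapsto1\ (3;\ 4,8,12)&8\mapsto3\ (9;\ 10,11,12)&11\mapsto9\ (1;\ 4,7,10)\\
7\mapsto6\ (4,9;\ 10,11)&8\mapsto5\ (1,12;\ 4,7)&11\mapsto2\ (3,10;\ 8,12)\\
4\leftrightarrow12\ (1,9;\ 7,8,10)&12\leftrightarrow10\ (1,3;\ 4,8,11)&10\leftrightarrow4\ (3,9;\ 7,11,12)
\end{array}
\]
If only one point moves, then $|Y|+|J|\ge8$ gives one of the first three rows of (b). If several move, then $|Y|=4$ and at most two points are absent. Up to multiplication there are five choices of $K\setminus Y$.
\begin{itemize}
\item For $\{4,12\}$, $\{3,4\}$ and $\{1,4\}$ only two moves are available. Together they force at least three points to be absent.
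\item For $\{4,9\}$, any two of $10\mapsto5$, $8\mapsto3$, $7\mapsto6$ force 11 and 12 to be absent, and hence force the third move. But $10\bt7$ and $6\bt5$.
\item For $\{1,9\}$, any two moves force 7 and 10 to be absent. So $4,12\in J$, and both are fixed. Then $11\mapsto9$ has the fixed separator 4, which leaves only one move.
\end{itemize}

\noindent\textbf{Case $|Y|=3$.} At most one point is absent. A \emph{class} is a maximal set of indices with the same $K_i\cap Y$, and $f$ preserves classes. For each $Y$, up to multiplication, we list the classes that permit a move. The notation $i\mapsto i'\,[j,k]$ means that this move is excluded by two separators $j,k$ already known not to move.
\begin{itemize}
\item $Y=\{1,3,9\}$; classes $\{4,2\},\{12,6\},\{10,5\}$. Exclude $4\mapsto2\,[8,11]$, $12\mapsto6\,[7,11]$, $10\mapsto5\,[7,8]$.

\item $Y=\{1,3,10\}$; classes $\{8,3\},\{4,2\},\{10,5\},\{7,6\}$. Exclude $8\mapsto3\,[11,12]$, $4\mapsto2\,[8,11]$, $10\mapsto5\,[8,12]$, $7\mapsto6\,[10,11]$.

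\item $Y=\{1,4,10\}$; classes $\{8,3\},\{7,1\},\{4,10,2\}$. Exclude $8\mapsto3\,[11,12]$, $7\mapsto1\,[8,12]$, $4\leftrightarrow10\,[11,12]$, $4\mapsto2\,[8,11]$, $10\mapsto2\,[7,8]$.

\item $Y=\{1,3,4\}$; classes $\{10,11\},\{4,2\},\{12,6\},\{8,1,3\}$. A move $10\leftrightarrow11$ needs both its target and 7 to be absent. Then exclude $4\mapsto2\,[10,11]$, $12\mapsto6\,[7,11]$, $8\mapsto1\,[7,11]$, $8\mapsto3\,[10,11]$.

\item $Y=\{1,3,12\}$; classes $\{12,7,6\},\{8,3,9\},\{10,5\}$. Exclude $12\mapsto6\,[4,11]$. If $12\mapsto7$, then 4 is absent, so $7\in J$ and $7\mapsto6$, against the fixed separator 11. So 12 does not move, and $7\mapsto12$ needs both 4 and 12 to be absent. Then exclude $8\mapsto3\,[11,12]$, $8\mapsto9\,[4,12]$, $10\mapsto5\,[8,12]$, $7\mapsto6\,[10,11]$.

\item $Y=\{3,4,10\}$; classes $\{4,12,2\},\{7,0\},\{8,3,5\},\{11,9\}$. If $10\in J$, it separates every move except $12\mapsto2\,[7,11]$ and $8\mapsto5\,[4,7]$. Suppose 10 is absent. Then $f(7)=0$ would force $f(12)=2$ and $f(11)=11$, but $12\bt11\bt2$. So 7 is fixed. It separates all remaining moves except $8\mapsto3$ and $4\mapsto2$, which the fixed point 11 then separates.

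\item $Y=\{4,9,10\}$; classes $\{10,12\},\{7,1\},\{8,5\},\{4,2\},\{11,9\}$. If 10 or 12 moves, the other is absent, so $4,8\in J$. Then $10\mapsto12$ fails to preserve $10\bt4$, and $12\mapsto10$ fails to preserve $8\bt12$. If 7 or 8 moves, the other is absent, because $8\bt7$ could not be preserved. So $4\in J$. Then $7\mapsto1$ fails to preserve $7\bt4$, and $8\mapsto5$ fails to preserve $4\bt8$. Finally exclude $4\mapsto2\,[8,10]$, $11\mapsto9\,[7,10]$.

\item $Y=\{4,10,12\}$; classes $\{4,10,12\},\{7,1\},\{8,3\},\{11,9\}$. At least two points of the triangle $4\bt12\bt10\bt4$ lie in $J$, and $f$ multiplies them by some $\lambda\in\{1,3,9\}$. Each of $7,8,11,1,3,9$ beats exactly one point of the triangle, namely $4,12,10,12,10,4$, respectively. For $i\in J\cap\{7,8,11\}$, the point beaten by $f(i)$ must be $\lambda$ times the point beaten by $i$. So either $\lambda=1$ and (a) holds, or $\lambda=3$ and (c) holds.
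\end{itemize}

\noindent\textbf{Case $|Y|=2$.} Now $J=-L$. We again list classes.
\begin{itemize}
\item $Y=\{1,3\}$; classes $\{0,2,4\},\{6,7,12\},\{5,10,11\},\{1,3,8,9\}$. From $12\bt7$ and $11\bt10$ we get $f(7)\in\{6,7\}$ and $f(10)\in\{5,10\}$. Then $10\bt7$ forces 7 and 10 to be fixed, and hence also 11 and 12. These points separate every move of 4 or 8.

\item $Y=\{4,12\}$; classes $\{4,6,10,12\},\{1,5,7\},\{0,3,8\},\{2,9,11\}$. The triangle $\{4,10,12\}$ maps to itself or to $\{4,6,12\}$, and each of $f(7),f(8),f(11)$ beats exactly one point of the image. None of $0,3,8$ does so for $\{4,6,12\}$. For $\{4,10,12\}$, the values $0,2,5$ are excluded. This is the situation of $Y=\{4,10,12\}$, so (a) or (c) holds.

\item $Y=\{4,9\}$; classes $\{2,4,9,11\},\{6,10,12\},\{1,3,7\},\{0,5,8\}$. The transitive triple $(12,10,7)$ maps to itself, to $(12,6,3)$, or to $(6,10,1)$. Now $f(10),f(7)$ beat $f(4)$, and $f(12),f(7)$ beat $f(11)$. This excludes the last two images and fixes 4 and 11. Then $4\bt8$ fixes 8.

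\item $Y=\{3,4\}$; classes $\{2,4,6,12\},\{9,10,11\},\{0,7\},\{1,3,5,8\}$. If $f(7)=0$, then in turn $f(10)=9$, $f(12)\in\{2,6\}$, $f(4)=4$ and $f(11)=11$. This fails to preserve $12\bt11$. So 7 is fixed, and in turn so are $12,11,4,8$. The only possible move is $10\mapsto9$, which multiplied by 3 is the last row of (b).

\item $Y=\{1,4\}$; classes $\{2,4,10,11\},\{6,9,12\},\{1,3,7,8\}$. The transitive triple $(12,11,10)$ maps to itself or to $(6,10,4)$. In the first case $4,7,8$ are fixed in turn. In the second, $6\bt f(7)\bt10$ gives $f(7)=3$, which is (d).\qedhere
\end{itemize}
\end{proof}

\section{Improved Upper Bound on $R(7)$}

Suppose that $T$ is a $\TT_7$-free tournament on 46 vertices. By $R(6)=28$ and Fact \ref{f3}, applied to $T$ and its reverse, every indegree and outdegree lies between 21 and 24.

Let $U$ be the set of vertices of outdegree at least 23, and let $W$ be the set of vertices of indegree at least 23. These sets partition $T$, and both are nonempty. The \emph{large neighborhood} of $u\in U$ is $N^+(u)$, and that of $w\in W$ is $N^-(w)$. A vertex has \emph{type ST} if its large neighborhood is a subtournament of $\ST_{27}$, and \emph{type DR} otherwise. A \emph{link} is an edge from $U$ to $W$, and $p(v)$ is the number of links at $v$. Reversing $T$ exchanges $U$ and $W$ and preserves types and links.

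For a link $u\to w$, the block $B(u,w)$ is the inneighborhood of $w$ in $N^+(u)$. It is also the outneighborhood of $u$ in $N^-(w)$. If one end has type DR, this block is regular on 11 vertices. So by \eqref{noreg}, \emph{the two ends of a link have the same type.}

We prove Theorem \ref{main} in three steps:
\begin{itemize}
\item A vertex of type ST lies on at most 12 links, and the blocks $B$ of these links cannot be too small.
\item By averaging, every vertex has type DR and lies on exactly 12 links.
\item The tournaments $P_{23}$, $\Delta_+$ and $\Delta_-$ then cannot be glued along the links.
\end{itemize}

\subsection{At Most 12 Links at a Vertex of Type ST}

Fix $u\in U$ of type ST. Write $O=N^+(u)=\ST_{27}\setminus Z$, where $|Z|\in\{3,4\}$. Let $W'=W\cap O$, so that $|W'|=p(u)$. For $w\in W'$ put $b(w)=|B(u,w)|$, which lies between 9 and 13.

\subsubsection{Gluing along one link}

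\begin{lemma}\label{glue}
For each $w\in W'$ there is an injection $\zeta_w$ from $C(u,w)$ to the outneighborhood of $w$ in $\ST_{27}$ such that, for $x,x'\in C(u,w)$ and $y\in B(u,w)$,
\[
x\to y\iff y\to\zeta_w(x),\qquad x\to x'\iff\zeta_w(x)\to\zeta_w(x').
\]
Its image omits at most $b(w)-9$ of the 13 outneighbors of $w$.
\end{lemma}

\begin{proof}
Translate so that $w=0$. Since $w$ has type ST, \eqref{switch} gives an embedding of $N^-(w)$ in $(\ST_{27})^0$ that sends $u$ to $0$. It sends $B(u,w)\subseteq\{b_j\}$ into $\{b_j\}$, and it sends $C(u,w)$ into $\{a_i\}$. By Lemma \ref{rigid}, it acts on $B(u,w)$ as a map $j\mapsto\lambda j+\mu$. By \eqref{coords}, applying this map to the indices of both the $a_i$ and the $b_j$ is an automorphism of $(\ST_{27})^0$. So we may assume that the embedding is the identity on $B(u,w)$. Let $\zeta_w$ be its restriction to $C(u,w)$. The last claim follows from $|C(u,w)|\ge22-b(w)$.
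\end{proof}

Fix these maps. For an edge $w\to w'$ in $W'$, call $x\in C(u,w)\cap C(u,w')$ an \emph{error} if $\zeta_w(x)\ne\zeta_{w'}(x)$. Call the edge \emph{exceptional} if it has an error.

\subsubsection{Two links almost agree}

\begin{lemma}\label{errors}
An exceptional edge $w\to w'$ has exactly one error and satisfies $b(w')\le12$. At most one exceptional edge ends at any given $w'$.
\end{lemma}

\begin{proof}
By edge-transitivity take $w=0$ and $w'=a_0$. Let $Y=\{j\in K:b_j\in O\}$. A vertex $x\in C(u,w')$ beats $w$ exactly when $w\to\zeta_{w'}(x)$, that is, when $\zeta_{w'}(x)=a_i$ with $i\in-L$. Let $J$ be the set of indices $i$ that arise. Write $x_i$ for the corresponding vertex, and define $f$ by $\zeta_w(x_i)=a_{f(i)}$.

The block $C(w,w')$ consists of $u$, the $b_j$ with $j\in Y$, and the $x_i$. It is the inneighborhood of $w$ in $N^-(w')$, so it has at least 9 vertices. Thus $|Y|+|J|\ge8$. By Lemma \ref{glue}, $f$ satisfies the other hypotheses of Lemma \ref{compare}. Multiplying the indices by 3 is an automorphism fixing $w$ and $w'$, so we may assume that one of (a)--(d) holds as stated.

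By Lemma \ref{glue}, the $\TT_5$-free block $A(x_i,u)$ contains $w$ and $a_0$. It also contains each $b_j\in O$ with $j\in f(i)+K$, and each $a_l\in O$ with $l\in L$ and $l\bt i$.

In case (d), $Z=\{b_j:j\in K\setminus Y\}$. So $A(x_7,u)$ contains the transitive set $(b_0,b_6,b_2,w,a_3)$, a contradiction.

In case (c), $Z$ contains $b_1,b_3,b_9$ and at most one other vertex. Consider the transitive sets
\[
(b_{10},a_9,a_0,b_2,b_{11}),\qquad(b_4,a_1,a_0,b_6,b_7),\qquad(b_{12},a_3,a_0,b_5,b_8)
\]
for $i=7,8,11$, respectively. If $i\in J$ and its set avoids $Z$, that set lies in $A(x_i,u)$. At least two of these $i$ lie in $J$, and the sets share only $a_0\in O$. So one of the two avoids $Z$, a contradiction.

An exceptional edge therefore falls under (b). It has one error, and $Y\ne K$ gives $b(w')\le12$.

Moreover $|C(w,w')|=9$. Embed $N^-(w')$ in $(\ST_{27})^{w'}$ as in the proof of Lemma \ref{glue}. The vertices omitted are exactly four inneighbors of $w$, namely the $b_j$ with $j\in K\setminus Y$ and the $a_i$ with $i\in(-L)\setminus J$. If another edge $y\to w'$ were exceptional, these four would also be inneighbors of $y$ in $(\ST_{27})^{w'}$. So in $\ST_{27}$, the vertex $y$ would be beaten by these $b_j$ and would beat these $a_i$. Here $y=b_l$ with $l\in K$, or $y=a_l$ with $l\in L$. We check the rows of (b) with Table \ref{tabK}.

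In the first two rows, no such $y$ beats all three $a_i$. In the third, only $b_1$ and $a_3$ beat both $a_{10}$ and $a_{11}$, and we have $b_1\to b_4$ and $a_3\to b_9$. In the fourth, no $K_l$ with $l\in L$ has four elements, and $b_1$ beats neither $b_9$ nor $b_{12}$.
\end{proof}

\subsubsection{Counting the edges of $W'$}

\begin{lemma}\label{count}
We have $p(u)\le12$ and $\binom{p(u)}2\le\sum_{w\in W'}(b(w)-6)$.
\end{lemma}

\begin{proof}
Mark an edge $w\to z$ of $W'$ if any of the following holds:
\begin{enumerate}
\item[(1)] $z$ is not in the image of $\zeta_w$;
\item[(2)] the edge is exceptional;
\item[(3)] $z=\zeta_w(x)$, where $x$ is the error of an exceptional edge ending at $w$.
\end{enumerate}
We claim that at most one unmarked edge ends at each $z\in W'$.

Suppose that $w_1\to z$ and $w_2\to z$ are unmarked, with $w_1\to w_2$. By (1) there is an $x$ with $\zeta_{w_2}(x)=z$. Since $w_1\to z$, Lemma \ref{glue} gives $x\to w_1$. By (3), $\zeta_{w_1}(x)=z$ too. If $x\to z$, then $\zeta_z(x)\ne z$, so $x$ would be an error of $w_2\to z$. Hence $z\to x$.

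Next, $x$ beats every $y\in C(w_k,z)$ for $k=1,2$. This is clear for $y=u$. For $y\in O$ it follows from $y\to z=\zeta_{w_k}(x)$. Any other $y$ lies in $C(u,w_k)\cap C(u,z)$. By (2) we have $\zeta_{w_k}(y)=\zeta_z(y)$, which is an outneighbor of $z=\zeta_{w_k}(x)$. So again $x\to y$.

Thus every vertex of $C(z,x)$ is a common outneighbor of $w_1$ and $w_2$ inside $N^-(z)$. Since $z$ has type ST, this gives $|C(z,x)|\le6$. Also $B(z,x)$ is $\TT_5$-free. So the indegree of $x$ is
\[
1+|B(z,x)|+|C(z,x)|\le1+13+6=20.
\]
All indegrees are at least 21, so the claim is proved.

Now charge each edge of $W'$ to a vertex. An edge marked by (1) or (3) is charged to its tail, and any other edge to its head. By Lemmas \ref{glue} and \ref{errors} and the claim, $w$ receives at most $(b(w)-9)+2+1=b(w)-6$ charges. This proves the displayed inequality.

If $b(w)=13$, no exceptional edge ends at $w$, so $w$ receives at most 5 charges. Hence only vertices with $b(w)=12$ can receive more than 5, and
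\[
\binom{p(u)}2\le5p(u)+\nu_1 .
\]
Here $\nu_k$ is the number of $y\in O$ with $m(y)=k$, where $m(y)$ counts the inneighbors of $y$ in $Z$. To get $p(u)\le12$, it suffices to show $\nu_1\le12$. Let $t$ be the number of transitive triples in $Z$.

If $|Z|=4$, then $\sum_O m=46$ and $\sum_O\binom m2=36-t$, with $t\ge2$. So
\[
\nu_1\le\sum_O\tfrac12(m-2)(m-3)=(36-t)-92+69\le11 .
\]
If $|Z|=3$, then $\sum_O m=36$ and $\sum_O\binom m2=18-t$, so $\nu_1=2t+3\nu_3$. When $Z$ is transitive, its common outneighborhood is $\TT_3$-free, so $\nu_3\le3$ and $\nu_1\le11$. When $Z$ is cyclic, we may take $Z=\{0,a_0,b_j\}$ with $j\in\{0,2,7\}$. Then $\nu_3=|(-L)\cap(j+K)|$ is 3, 2 or 4, so $\nu_1\le12$.
\end{proof}

By reversal, $p(w)\le12$ also holds for every $w\in W$ of type ST.

\subsection{Every Vertex Has Type DR}

Count the triples $(u,y,w)$ in which $u\to w$ is a link and $y\in B(u,w)$. Those with $y\in W$ correspond to pairs of links at $u$. Those with $y\in U$ correspond to pairs of links at $w$. So, for each type separately,
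\begin{equation}\label{identity}
\sum_{\text{links }u\to w}|B(u,w)|=\sum_v\binom{p(v)}2 .
\end{equation}
For type DR every term on the left is 11, and \eqref{identity} becomes $\sum p(v)^2=12\sum p(v)$. For type ST, Lemma \ref{count} gives $\sum p(v)^2\le12\sum p(v)$. Let $e$ be the total number of links. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\frac{e^2}{|U|}+\frac{e^2}{|W|}\le\sum_{v\in T}p(v)^2\le24e,\qquad\text{so}\qquad 2e\le\tfrac{24}{23}|U||W| .
\end{equation}

On the other hand, summing outdegree minus indegree over $U$ gives $2e-|U||W|$. So does summing indegree minus outdegree over $W$. Every summand is at least 1, so
\[
2e\ge|U||W|+\max(|U|,|W|).
\]
Together with \eqref{cs}, this gives $\min(|U|,|W|)\ge23$. So $|U|=|W|=23$, and equality holds throughout. Thus $e=276$, every large neighborhood has 23 vertices, and $p(v)=12$ for all $v$.

Each type that occurs now includes at least 12 of the 23 vertices of $W$, so only one type occurs. If it were ST, then Lemma \ref{count} and \eqref{identity} would give
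\[
1518=23\binom{12}2\le\sum_{\text{links}}(|B(u,w)|-6)=46\binom{12}2-6\cdot276=1380 .
\]
So every vertex has type DR.

\subsection{Not Every Vertex Can Have Type DR}

\subsubsection{Adding a 47th vertex}

Form $T^*$ by adding a vertex $\infty$ that beats $U$ and is beaten by $W$. Then $T^*$ is regular. Since $p(v)=12$ for all $v$, every vertex of $T$ has 11 outneighbors in $U$, and every vertex of $U$ has 11 inneighbors in $U$.

\begin{lemma}\label{star}
$T^*$ is doubly regular. For every $z\in T$, both neighborhoods of $z$ in $T^*$ are doubly regular.
\end{lemma}

\begin{proof}
Every edge of $T^*$ has $|A|+|B|=22$, and the average of $|A|$ over all edges is 11. An edge leaving $U$ has $|A|=11$, and an edge entering $W$ has $|B|=11$. The edges at $\infty$ have $|A|=11$ by the preceding remark. So it suffices to show $|A|\le11$ for each edge $w\to u$ with $w\in W$ and $u\in U$.

For such an edge, $A$ and $C$ lie in $T$ and have equal size. The sets $N^+(w)\cap U$ and $N^-(u)\cap U$ both have 11 vertices. Comparing them gives $|A\cap U|+1=|C\cap U|$, so
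\[
|A|=|A\cap W|+|C\cap U|-1 .
\]
Each $y\in A\cap W$ has indegree 5 in $A$, since $w$ and $u$ have five common outneighbors in $N^-(y)$. Likewise each $y\in C\cap U$ has outdegree 5 in $C$. If $|A|\ge12$, then $A$ and $C$ are copies of $\ST_{12}$ or $\ST_{13}$ by Fact \ref{f1}. These have at most six vertices of indegree 5 and at most six of outdegree 5. So $|A|\le11$, a contradiction.

For the second claim, let $S_-$, $S_+$ and $M$ be the submatrices of the skew adjacency matrix of $T^*$ on $N^-(z)\times N^-(z)$, $N^+(z)\times N^+(z)$ and $N^-(z)\times N^+(z)$. Double regularity of $T^*$ gives
\[
S_-S_-^{\mathsf T}+MM^{\mathsf T}=47\mathbf I-2\mathbf J=S_+S_+^{\mathsf T}+M^{\mathsf T}M .
\]
The square matrix $M$ has all row and column sums $-1$, so it commutes with $\mathbf J$. As $24\mathbf I-\mathbf J$ is invertible, $MM^{\mathsf T}$ equals this matrix if and only if $M^{\mathsf T}M$ does. So one neighborhood of $z$ is doubly regular if and only if the other is. The large one is doubly regular.
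\end{proof}

\subsubsection{Constraints from one link}

Take a link $u\to w$ with blocks $A,B,C$, each of size 11, and let $z\in A$. Put $Y=N^-(z)\cap B$ and $J=N^-(z)\cap C$. Then $|Y|=5$. By Lemma \ref{star}, the block $C(w,z)=\{u\}\cup Y\cup J$ is regular on 11 vertices, so $|J|=5$. Call $N^+(y)\cap Y$ the \emph{trace} of a vertex $y\in C$. We have three constraints.
\begin{enumerate}
\item[(i)] The trace of $y\in J$ is $\TT_3$-free, so it has at most 3 vertices. Otherwise $y,u,w,z$ would complete a $\TT_7$.
\item[(ii)] A vertex of indegree $d$ in $Y$ lies in the traces of exactly $4-d$ members of $J$.
\item[(iii)] A member of $J$ whose trace has $k$ vertices beats exactly $4-k$ members of $J$.
\end{enumerate}

Say that $x\in C$ is \emph{matched} with $z$ if $N^+(x)\cap B=Y$. In that case $z\to x$ by (i), and $B(z,x)$ contains the six vertices of $B\setminus Y$. The vertex $x$ has five inneighbors and five outneighbors in $C$, and $J$ contains five of these ten. So $B(z,x)$ contains exactly
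\[
\gamma=|J\cap N^+(x)|
\]
vertices of $C$. In the reverse of $T$, the blocks $A$ and $C$ change places and the pair is still matched. Let $\gamma^*$ be the corresponding number there, which counts the vertices of $A$ in $B(z,x)$. By Lemma \ref{star}, $|B(z,x)|\le11$, so
\begin{equation}\label{five}
\gamma+\gamma^*\le5 .
\end{equation}

\subsubsection{No large neighborhood is $P_{23}$}

Reversing $T$ if necessary, suppose that $N^+(u)\cong P_{23}$ for some $u\in U$. Take any link $u\to w$. Then $B\cong G$, so $N^-(w)\cong P_{23}$ by Lemma \ref{catalog} and Section \ref{nbhd}. Use the coordinates \eqref{coords} on $N^+(u)$, with $w=0$. The automorphisms of $G$ are translations. So by \eqref{switch} we can write $C=\{c_i\}$, where
\[
c_i\to b_j\iff j-i\in K,\qquad c_i\to c_j\iff i-j\in L .
\]
Take $z=a_0$ and $x=c_0$, which are matched. We write indices for vertices. Then $Y=K=\{0,1,3,8,10\}$, and $x$ beats $3,4,6,9,10$ in $C$. The traces are:
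\[
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&9&10\\ \hline
K_i&\{0,1\}&\{1,3,10\}&\{0,3\}&\{1,3\}&\{8\}&\{3\}&\{8,10\}&\{0,8\}&\{1,8,10\}&\{0,10\}
\end{array}
\]
The vertices $b_3,b_1,b_8$ have indegrees $1,2,3$ in $Y$. By (ii) they lie in three, two and one of the traces of $J$, respectively.

Suppose $\gamma\le2$. To cover $b_3$, the set $J$ contains 2 and exactly two of $3,4,6$. Its other two members come from $1,5,7,8$. Because of $b_8$, one of them is 1. Because of $b_1$, we then have $4\notin J$, so $6\in J$. But $c_2$ beats both $c_1$ and $c_6$, contrary to (iii).

So $\gamma\ge3$. All matched pairs are equivalent under translation, so the same argument in the reverse of $T$ gives $\gamma^*\ge3$. This contradicts \eqref{five}.

\subsubsection{The large neighborhoods cannot all be $\Delta_+$ or $\Delta_-$}

First we find a link $u\to w$ such that $w$ is an unprimed vertex of $N^+(u)$. If there were none, then for each $u\in U$ the set $N^+(u)\cap U$ would consist of the 11 unprimed vertices. So $U$ would be a 23-vertex tournament in which every outneighborhood is $P_{11}$, and hence would be $\TT_6$-free. By Fact \ref{f2}, Lemma \ref{catalog}, \eqref{noreg} and Section \ref{nbhd}, no such tournament exists.

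Take such a link, with $N^+(u)\cong\Delta_\varepsilon$ and $N^-(w)\cong\Delta_\delta$. Then $B\cong F$, so $u$ is an unprimed vertex of $N^-(w)$. The block $A$ is described by the rows of Table \ref{tabF} for $\Delta_\varepsilon$. By \eqref{switchD}, the block $C$ is described by the rows for $\Delta_\delta$, with the third column now giving \emph{outneighbors} in $F$. The identification of $B$ with $F$ does not matter, since the table is invariant under shifts.

Let $z$ be the vertex $\alpha_0$ of $A$. From now on, $\tau,\alpha_i,\beta_i$ denote vertices of $C$. When $\delta=\varepsilon$, the vertex $x=\alpha_0$ is matched with $z$ and is not in $J$.

\smallskip
Suppose $\varepsilon=+$. Then $Y=\{o,s_1,s_4,t_1,t_4\}$. By (ii), $t_1$ lies in three traces of $J$ and $t_4$ lies in one.
\begin{itemize}
\item Let $\delta=-$. The vertices beating $t_1$ are $\alpha_0,\alpha_3,\beta_1,\beta_2,\beta_4$. The traces of $\alpha_0$ and $\alpha_3$ have four vertices, and that of $\beta_2$ is the transitive triple $(t_1,s_1,t_4)$. By (i), only two candidates remain, a contradiction.

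\item Let $\delta=+$. Apart from $x$, the vertices beating $t_1$ are $\tau,\beta_0,\alpha_2,\beta_2$, and the first two also beat $t_4$. So $J$ consists of $\alpha_2$, $\beta_2$, one of $\tau,\beta_0$, and two of $\alpha_1,\alpha_4,\beta_1,\beta_4$. The trace of $\alpha_2$ is $\{o,s_1,t_1\}$, so by (iii) it beats no member of $J$ other than $\beta_2$. This excludes $\alpha_4$ and $\beta_4$. Hence $\alpha_1,\alpha_2,\beta_1,\beta_2\in J$, and $\gamma\ge4$.
\end{itemize}

Suppose $\varepsilon=-$. Then $Y=\{o,s_1,s_4,t_1,t_3\}$. By (ii), $s_4$ lies in three traces of $J$ and $s_1$ lies in one.
\begin{itemize}
\item Let $\delta=+$. The vertices beating $s_4$ are $\alpha_0,\alpha_3,\beta_1,\beta_2,\beta_4$. The trace of $\alpha_0$ has four vertices, and that of $\beta_4$ is the transitive triple $(s_4,t_3,s_1)$. So $\alpha_3,\beta_1,\beta_2\in J$. But $\beta_2$ has trace $\{s_4,t_1,t_3\}$ and beats both $\alpha_3$ and $\beta_1$, contrary to (iii).

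\item Let $\delta=-$. Apart from $x$, the vertices beating $s_4$ are $\tau,\beta_0,\alpha_3,\beta_3$, and the first two also beat $s_1$. Hence $\alpha_3,\beta_3\in J$, and $\gamma\ge2$.
\end{itemize}

So $\delta=\varepsilon$. Reversing $T$ changes this common sign. It keeps $o$ as the central vertex of $B$, because $o$ also has a regular inneighborhood. The set $Y$ contains $o$, so after reversal our matched pair is again of the form $\alpha_i$, and a shift makes it $\alpha_0$. Thus one of $\gamma,\gamma^*$ is at least 4 and the other is at least 2. This contradicts \eqref{five} and proves Theorem \ref{main}. \qed

\section{Future Work}

Theorem \ref{main} does not determine $R(7)$, and it leaves the lower bound of 34 from \cite{NMH} unchanged. With the standard inequality $R(k+1)\le2R(k)$, it gives $R(k)\le46\cdot2^{k-7}$ for all $k\ge7$.

The present argument stops at 46 because a tournament on 45 vertices can be regular. In that case no neighborhood is covered by Fact \ref{f2}, and we were not able to exclude it. A catalog of the $\TT_6$-free tournaments on 22 vertices would determine both neighborhoods of every vertex. Every edge could then serve as a link, so such a catalog seems the most direct route to $R(7)\le45$.

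\end{document}
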